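# Uniqueness of Retrodiction in Categorical and Quantum Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Petz recovery map is the only retrodiction functor, answering a question of Parzygnat and Buscemi. In other words, it is the only rule for reversing quantum channels relative to a prior that respects sequential and parallel composition, inverts isomorphisms, and is involutive. This holds for finite-dimensional systems, where the question was posed, and for arbitrary von Neumann algebras with faithful normal states. We assume no linearity, no continuity, and no agreement with Bayes' rule on classical systems.

We also determine what happens without involutivity. For classical probability, an argument in Markov categories with conditionals still leaves only Bayesian inversion. For finite-dimensional quantum systems, there is one rule for each character of the group of positive reals. For von Neumann algebras, the rules are exactly the rotated Petz maps.

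## 1 Introduction

A **retrodiction** is an inference about the input of a noisy process, made from its output and a prior on the input. In classical probability it is given by **Bayesian inversion**, on which filtering and smoothing are built. Quantum theory offers many candidates. The best known is the **Petz map** [1, 16]. The **rotated Petz maps** [21], their averages [12] and further variants [19] also reverse a channel relative to a prior, and they reduce to Bayes' rule on classical systems.

Parzygnat and Buscemi [15] proposed to select among these by axioms on how reversal interacts with composition. They called a rule satisfying their axioms a **retrodiction functor**, and found that the Petz map is one while the other candidates are not. They left open whether it is the only one. The difficulty is that the axioms are purely algebraic. They mention neither mixtures nor limits of channels, so a retrodiction functor could a priori be nonlinear and discontinuous.

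Our classical argument shares its setting with the treatment of the Bayes filter by Fritz, Klingler, McNeely, Shah-Mohammed and Wang [10]. There an update consists of forming a joint state and conditioning on one of its outputs, and its properties are derived by composing morphisms in an arbitrary **Markov category with conditionals**. Our argument runs in the opposite direction. We split an update into these two operations and show that the axioms leave no freedom in either. Classical systems can then serve as probes for quantum ones.

### 1.1 Our contributions

We prove uniqueness of retrodiction in discrete, measure-theoretic, Gaussian and possibilistic probability, for finite-dimensional quantum systems, and for von Neumann algebras. In each setting we classify all rules satisfying the axioms other than involutivity (Theorem 2.3).

The infinite-dimensional case rests on a result of independent interest. The modular automorphisms are the only state-preserving automorphisms that can be assigned to all von Neumann algebras with faithful normal states compatibly with isomorphisms and tensor products (Theorem 5.4).

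### 1.2 Organization of the paper

Section 2 gives the background, the main theorem and related work. Section 3 treats Markov categories. Section 4 reduces the quantum problem to the study of one linear map per system and solves it in finite dimensions. Section 5 treats von Neumann algebras, using a noncommutative version of a hidden Markov model of Blackwell.

## 2 Background and Summary

### 2.1 Background on Markov categories

A **Markov category** $\mathcal C$ is a symmetric monoidal category whose unit $I$ is terminal and whose objects carry commutative comonoids $(\mathrm{copy},\mathrm{del})$ compatible with $\otimes$ [6, 9]. A **state** is a morphism $I\to X$. A morphism is **deterministic** if it commutes with copying. We write $\langle f,g\rangle=(f\otimes g)\circ\mathrm{copy}$.

The category **has conditionals** if each $f\colon A\to X\otimes Y$ can be obtained by first producing its $X$-marginal and then producing $Y$ from copies of $A$ and $X$. This holds in $\mathsf{FinStoch}$ (stochastic matrices), $\mathsf{BorelStoch}$ (Markov kernels between standard Borel spaces), $\mathsf{Gauss}$ (affine maps with Gaussian noise) and $\mathsf{FinSetMulti}$ (multivalued maps between finite sets); see [10, Section 2.1].

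**Notation 2.1.** We write string diagrams as sampling instructions. After "$x\sim p$, $y\sim f(x)$", a tuple such as $(x,y,h(x))$ denotes the state in which each variable is copied as often as it is used and is otherwise discarded. The symbol $\overset{d}{=}$ denotes equality of such states.

Suppose that $\mathcal C$ has conditionals. The category $\mathsf{Prob}(\mathcal C)$ has as objects the pairs $(X,p)$ with $p$ a state on $X$. A morphism $(X,p)\to(Y,q)$ is a morphism $f$ with $fp=q$, where $f$ and $f'$ are identified if $\langle\mathrm{id},f\rangle p=\langle\mathrm{id},f'\rangle p$. Its **Bayesian inverse** is the unique $f^\dagger\colon(Y,q)\to(X,p)$ with
$$\langle f^\dagger,\mathrm{id}\rangle\, q=\langle\mathrm{id},f\rangle\, p .$$
The category $\mathsf{Prob}(\mathcal C)$ is symmetric monoidal, and $\dagger$ is involutive, reverses composition and preserves tensor products [9, Section 13].

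### 2.2 Background on von Neumann algebras

Let $\mathsf W$ be the category of pairs $(M,\varphi)$, where $M$ is a von Neumann algebra and $\varphi$ is a faithful normal state. A morphism $T\colon(M,\varphi)\to(N,\psi)$ is a normal unital completely positive map $T\colon M\to N$ with $\psi T=\varphi$. The monoidal structure is the spatial tensor product with the product state. The isomorphisms are the state-preserving $*$-isomorphisms.

Let $\mathsf W_{\rm fin}$ be the full subcategory of finite-dimensional algebras. Taking trace adjoints identifies it with the opposite of the category of states and channels used in [15].

We use the following facts from modular theory [20, Chapters VI–IX]. Let $(H,\xi)$ be the GNS representation of $(M,\varphi)$, with modular operator $\Delta$ and modular conjugation $J$.

- The formula $\eta x=Jx^*J\eta$ defines a right action of $M$ on $H$ that commutes with the left action. We have $\xi x=\Delta^{1/2}x\xi$, and $M\xi$ is a core for $\Delta^{1/2}$.
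- The **modular automorphisms** $\sigma^\varphi_t(x)=\Delta^{it}x\Delta^{-it}$ preserve $\varphi$. They are compatible with isomorphisms and tensor products.
- Their fixed points form a von Neumann algebra $M_\varphi$, the **centralizer**. A unitary $u$ lies in $M_\varphi$ if and only if $\mathrm{Ad}\,u$ preserves $\varphi$.

Every morphism $T\colon(M,\varphi)\to(N,\psi)$ has a **Petz dual** $T^\sharp\colon(N,\psi)\to(M,\varphi)$, the unique morphism with
$$\langle\xi_\psi,\,T(a)\,\xi_\psi\, b\rangle=\langle\xi_\varphi,\,a\,\xi_\varphi\,T^\sharp(b)\rangle\qquad(a\in M,\ b\in N)$$
[1, 16]. The pairing $(a,b)\mapsto\langle\xi,a\xi b\rangle$ is symmetric, nondegenerate, invariant under isomorphisms and multiplicative on tensor products. Hence $\sharp$ is involutive, reverses composition, preserves tensor products and inverts isomorphisms.

In finite dimensions, let $\rho_\varphi$ be the density of $\varphi$ for the trace that equals $1$ on minimal projections. Then $\sigma_t^\varphi=\mathrm{Ad}\,\rho_\varphi^{it}$ and
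$$T^\sharp(b)=\rho_\varphi^{-1/2}\,T^*\big(\rho_\psi^{1/2}\,b\,\rho_\psi^{1/2}\big)\,\rho_\varphi^{-1/2}.$$

### 2.3 Detailed outline

**Definition 2.2.** A **reversal** on a symmetric monoidal category assigns to every morphism $f\colon A\to B$ a morphism $R(f)\colon B\to A$ such that:

- (R1) $R(gf)=R(f)R(g)$;
- (R2) $R(f\otimes g)=R(f)\otimes R(g)$;
- (R3) $R(f)=f^{-1}$ whenever $f$ is an isomorphism.

It is a **retrodiction functor** [15] if in addition:

- (R4) $R(R(f))=f$.

These conditions are unchanged on passing to the opposite category.

By a **character** we mean any group homomorphism $\chi\colon(\mathbb R_{>0},\cdot)\to\mathbb T$ to the unit circle. On a finite-dimensional object it defines the automorphism $\sigma_\chi^\varphi=\mathrm{Ad}\,\chi(\rho_\varphi)$. For $T\colon(M,\varphi)\to(N,\psi)$, put
$$R_\chi(T)=\sigma^\varphi_\chi\, T^\sharp\,(\sigma^\psi_\chi)^{-1}\ \text{ on }\mathsf W_{\rm fin},\qquad\quad R_t(T)=\sigma^\varphi_t\,T^\sharp\,\sigma^\psi_{-t}\ \text{ on }\mathsf W.$$
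The $R_t$ are the rotated Petz maps.

**Theorem 2.3.**

1. If $\mathcal C$ is $\mathsf{FinStoch}$, $\mathsf{BorelStoch}$, $\mathsf{Gauss}$ or $\mathsf{FinSetMulti}$, then Bayesian inversion is the only reversal on $\mathsf{Prob}(\mathcal C)$.
2. The reversals on $\mathsf W_{\rm fin}$ are exactly the $R_\chi$, and distinct characters give distinct reversals.
3. The reversals on $\mathsf W$ are exactly the $R_t$ with $t\in\mathbb R$, and distinct $t$ give distinct reversals.
4. On each of $\mathsf W_{\rm fin}$ and $\mathsf W$, the Petz dual is the only retrodiction functor.

The proof has three stages.

First, a deterministic classical map can be encoded in an isomorphism by means of a one-time pad. This determines its reversal, and the factorization of an update through the joint state then determines the reversal of every classical channel.

Second, we apply a quantum reversal to measurements. Since it is already known on classical coarse-grainings, it acts additively on effects. This produces one linear map $\kappa_\varphi$ per object, which measures the deviation from the Petz dual. Tensoring with a qubit shows that $\kappa_\varphi$ multiplies modular eigenoperators by the values of a character. In finite dimensions this finishes the proof.

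Third, a general state need not have any nonscalar eigenoperators. We use a hidden Markov model to control $\kappa_\varphi$ on approximate eigenoperators. The resulting estimate also forces the character to be continuous.

### 2.4 Related work

- The axioms and the uniqueness question are due to Parzygnat and Buscemi [15], who tested the axioms on the known families of recovery maps. Parzygnat [14] extended the definition to semicartesian categories. We are not aware of an earlier uniqueness proof.
- Bai, Buscemi and Scarani [2] study quantum Bayesian updating through a minimum change principle, which yields the Petz map in some cases. Chiribella, Aurell and Życzkowski [5] classify symmetries of quantum evolutions under a linearity assumption. In our setting linearity is a conclusion.
- The joint-state description of an update also appears in [10]. The method of treating several kinds of probability by one argument is taken from [10], which builds on [6, 9]. These works construct Bayesian inference from conditionals. We show that the axioms of Definition 2.2 force this construction.
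- Several tools below are borrowed. The passage from additivity on effects to linearity is as in Busch [4]. The use of $2\times2$ matrices and of infinite products of inner automorphisms follows Connes [7, 8]. The model in Section 5.1 imitates an example of Blackwell [3], in the form recalled in [18, Section 2.1]. Theorem 5.4 is similar in spirit to the derivation of the KMS condition from complete passivity [17].

## 3 Retrodiction in Markov categories

Throughout this section, $\mathcal C$ is a Markov category with conditionals.

### 3.1 Left inverses and one-time pads

The first lemma is a form of the positivity property of conditionals [9]. We include the proof.

**Lemma 3.1.** *If $gf=\mathrm{id}$ in $\mathsf{Prob}(\mathcal C)$, then $g=f^\dagger$. In particular, Bayesian inversion is a retrodiction functor.*

*Proof.* Let $f\colon(X,p)\to(Y,q)$, and take $x\sim p$, $y\sim f(x)$, $x'\sim g(y)$. The hypothesis says $(x,x')\overset d=(x,x)$. Let $k\colon X\otimes X\to Y$ be a conditional of $(x,x',y)$ on its first two outputs. Then
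$$(x,x',y)\overset d=(x,x,y'),\qquad\text{where } y'\sim k(x,x).$$
On the right, discarding the first or the second output gives the same state. Hence $(x,y)\overset d=(x',y)$, which is the defining equation of $g=f^\dagger$. This gives (R3) for $\dagger$, and the other axioms were recalled in Section 2.1. ∎

**Definition 3.2.** A **pad** for an object $Y$ consists of a state $u\colon I\to G$ and deterministic morphisms $e,d\colon Y\otimes G\to G$ and $r\colon G\otimes G\to Y$ such that $e\circ(\mathrm{id}_Y\otimes u)=u\circ\mathrm{del}_Y$ and, as identities of deterministic morphisms,
$$d(y,e(y,g))=g=e(y,d(y,g)),\qquad r(g,e(y,g))=y .$$
We say that $\mathcal C$ **has pads** if every object that admits a state has a pad.

Here $g$ is a random key and $e(y,g)$ is the encryption of $y$. The ciphertext has the same distribution as the key, and the two together determine $y$.

**Lemma 3.3.** *Let $R$ be a reversal on $\mathsf{Prob}(\mathcal C)$. If $f\colon(X,p)\to(Y,q)$ is deterministic and $Y$ has a pad, then $R(f)=f^\dagger$.*

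*Proof.* Define
$$c_X(x,g)=\big(x,e(f(x),g)\big),\qquad c_Y(y,g)=\big(y,e(y,g)\big).$$
These preserve $p\otimes u$ and $q\otimes u$, because $e\circ(\mathrm{id}\otimes u)=u\circ\mathrm{del}$. Replacing $e$ by $d$ gives their inverses. Since $f$ is deterministic,
$$(f\otimes\mathrm{id})\,c_X=c_Y\,(f\otimes\mathrm{id}).$$
Put $s=R(f)$. By (R1)–(R3) we have $c_X^{-1}(s\otimes\mathrm{id})=(s\otimes\mathrm{id})c_Y^{-1}$, and therefore $(s\otimes\mathrm{id})c_Y=c_X(s\otimes\mathrm{id})$.

For $y\sim q$, $g\sim u$ and $x\sim s(y)$, this equality in $\mathsf{Prob}(\mathcal C)$ says
$$\big(y,g,x,e(y,g)\big)\overset d=\big(y,g,x,e(f(x),g)\big).$$
Apply $r$ to the second and fourth outputs and discard the first. We obtain $(x,y)\overset d=(x,f(x))$. As $x$ has law $sq=p$, this says $s=f^\dagger$. ∎

### 3.2 Uniqueness of Bayesian inversion

**Theorem 3.4.** *If $\mathcal C$ has conditionals and pads, then Bayesian inversion is the only reversal on $\mathsf{Prob}(\mathcal C)$.*

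*Proof.* Let $R$ be a reversal and let $k\colon(X,p)\to(Y,q)$. As in the update step of the Bayes filter, form the joint state $j=\langle\mathrm{id},k\rangle p$. Consider
$$s=\langle\mathrm{id},k\rangle\colon(X,p)\to(X\otimes Y,j)$$
and the deterministic projections $\pi_X,\pi_Y$ out of $(X\otimes Y,j)$. They satisfy $\pi_Xs=\mathrm{id}$ and $\pi_Ys=k$.

Lemma 3.1 gives $\pi_X=s^\dagger$. Lemma 3.3 then gives $R(\pi_X)=\pi_X^\dagger=s$ and $R(\pi_Y)=\pi_Y^\dagger$. Applying $R$ to $\pi_Xs=\mathrm{id}$ yields $R(s)s=\mathrm{id}$, so $R(s)=s^\dagger$ by Lemma 3.1. Hence
$$R(k)=R(s)R(\pi_Y)=s^\dagger\pi_Y^\dagger=k^\dagger.\qquad∎$$

### 3.3 Examples

The following examples prove Theorem 2.3(1).

**Example 3.5.** In $\mathsf{FinStoch}$, embed the nonempty set $Y$ in $G=\mathbb Z/n$ and let $u$ be uniform. Put $e(y,g)=g+y$ and $d(y,g)=g-y$. Let $r(g,g')$ be $g'-g$ if this lies in $Y$, and a fixed element of $Y$ otherwise. This is a pad.

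The same formulas give pads in $\mathsf{FinSetMulti}$, with $u$ the whole set $G$. They also give pads in $\mathsf{BorelStoch}$, with $Y$ embedded as a Borel subset of $G=\mathbb R/\mathbb Z$ and $u$ the Haar measure.

**Example 3.6.** In $\mathsf{Gauss}$ we argue directly. Every object of $\mathsf{Prob}(\mathsf{Gauss})$ is isomorphic to a standard Gaussian. A morphism between standard Gaussians has the form $x\mapsto Ax+\mathcal N(0,1-AA^{\mathsf T})$ for a contraction $A$. It is obtained by adjoining independent standard noise, applying the orthogonal matrix
$$\begin{pmatrix}A&(1-AA^{\mathsf T})^{1/2}\\(1-A^{\mathsf T}A)^{1/2}&-A^{\mathsf T}\end{pmatrix}$$
of Halmos [11], and discarding the second block. Each object has exactly one morphism to and from the unit. So (R2) and (R3) determine $R$ on all three factors, and any two reversals agree.

**Remark 3.7.** The proof of Theorem 3.4 also works in the full subcategory of $\mathsf{Prob}(\mathsf{FinStoch})$ on states of full support. One only has to replace $X\otimes Y$ by the support of $j$. The opposite of this category is equivalent to the category of commutative objects of $\mathsf W_{\rm fin}$, and $\dagger$ corresponds to $\sharp$. Thus every reversal on $\mathsf W_{\rm fin}$ or $\mathsf W$ agrees with $\sharp$ on morphisms between finite-dimensional commutative algebras.

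## 4 Retrodiction for quantum systems

In this section $\mathsf S$ denotes either $\mathsf W_{\rm fin}$ or $\mathsf W$.

### 4.1 Probing a reversal with measurements

**Definition 4.1.** A **natural family** on $\mathsf S$ assigns to each object $(M,\varphi)$ an injective positive unital linear map $\kappa_\varphi\colon M\to M$ with $\varphi\kappa_\varphi=\varphi$, such that:

- (N) $\kappa_\psi\gamma=\gamma\kappa_\varphi$ for every isomorphism $\gamma\colon(M,\varphi)\to(N,\psi)$;
- (T) $\kappa_{\varphi\otimes\psi}(a\otimes b)=\kappa_\varphi(a)\otimes\kappa_\psi(b)$ for all $a,b$.

**Proposition 4.2.** *For every reversal $R$ on $\mathsf S$, there is a natural family $\kappa$ such that*
$$R(T)^\sharp\,\kappa_\varphi=\kappa_\psi\,T\qquad\text{for all }T\colon(M,\varphi)\to(N,\psi).\tag{4.1}$$

*Proof.* Put $\Theta(T)=R(T)^\sharp$. Then $\Theta$ is a covariant functor that fixes objects and isomorphisms and preserves tensor products. By Remark 3.7, it fixes all morphisms between finite-dimensional commutative objects.

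*Definition on effects.* An effect is an element $a\in M$ with $0\le a\le1$. A tuple $\mathbf a=(a_1,\dots,a_n)$ of nonzero effects with sum $1$ defines a morphism
$$T_{\mathbf a}\colon(\mathbb C^n,p)\to(M,\varphi),\qquad e_i\mapsto a_i,$$
where $p_i=\varphi(a_i)>0$. For an effect $a\ne0,1$, define
$$\kappa_\varphi(a)=\Theta(T_{(a,1-a)})(e_1).$$
Put also $\kappa_\varphi(0)=0$ and $\kappa_\varphi(1)=1$. Then $\kappa_\varphi(a)$ is an effect, and $\varphi(\kappa_\varphi(a))=\varphi(a)$.

*Linearity.* For $n\ge2$ we have $T_{(a_i,1-a_i)}=T_{\mathbf a}S_i$, where $S_i\colon\mathbb C^2\to\mathbb C^n$ sends $e_1,e_2$ to $e_i,1-e_i$. Since $\Theta(S_i)=S_i$, it follows that
$$\Theta(T_{\mathbf a})(e_i)=\kappa_\varphi(a_i).\tag{4.2}$$
Hence $\sum_i\kappa_\varphi(a_i)=1$ whenever effects $a_i$ sum to $1$, with zero entries now allowed. Comparing $(a,b,1-a-b)$ with $(a+b,1-a-b)$ gives
$$\kappa_\varphi(a+b)=\kappa_\varphi(a)+\kappa_\varphi(b)\qquad\text{if }a+b\le1 .$$
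So $\kappa_\varphi$ is monotone and homogeneous for rational scalars in $[0,1]$. By monotonicity it is homogeneous for all scalars in $[0,1]$. It therefore extends to a positive unital linear map with $\varphi\kappa_\varphi=\varphi$.

*Equation (4.1), (N) and (T).* Let $a\neq0,1$ be an effect. Then $T(a)\ne0,1$, since $\psi(T(a))=\varphi(a)\in(0,1)$. Applying $\Theta$ to $T\,T_{(a,1-a)}=T_{(T(a),1-T(a))}$ gives (4.1) on $a$. Such effects span $M$, so (4.1) holds. Taking $T$ to be an isomorphism gives (N). Applying $\Theta$ to $T_{(a,1-a)}\otimes T_{(b,1-b)}$ and using (4.2) gives (T) on such effects, and hence in general.

*Injectivity.* On $(\mathbb C^2,p)$ we have $\kappa_p=\mathrm{id}$. If $\kappa_\varphi(x)=0$, then (4.1) gives $S(x)=0$ for every morphism $S\colon(M,\varphi)\to(\mathbb C^2,p)$.

Let $b$ be in the commutant $M'$ with $0<\|b\|<1$, and put $\omega(y)=\langle b\xi,yb\xi\rangle$. Then $\omega$ and $\varphi-\omega$ are nonzero positive functionals. Their normalizations are the two components of such a morphism $S$, with $p=(\omega(1),1-\omega(1))$. Thus $\langle b\xi,xb\xi\rangle=0$. Since $M'\xi$ is dense in $H$, we get $x=0$. ∎

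### 4.2 The character of a natural family

Fix a natural family $\kappa$ on $\mathsf S$. For $\lambda>0$, let $\varphi_\lambda$ be the state on $M_2(\mathbb C)$ with density $\mathrm{diag}(\lambda,1)/(1+\lambda)$. Its modular group sends the matrix unit $e_{12}$ to $\lambda^{it}e_{12}$.

The automorphisms $\mathrm{Ad}\,\mathrm{diag}(z,1)$ with $z\in\mathbb T$ preserve $\varphi_\lambda$. The only elements that they multiply by $z$ for all $z$ are the multiples of $e_{12}$. By (N) and injectivity, there is thus a number $\chi(\lambda)\neq0$ with
$$\kappa_{\varphi_\lambda}(e_{12})=\chi(\lambda)\,e_{12}.$$

**Lemma 4.3.** *The map $\kappa_\varphi$ fixes the centralizer $M_\varphi$ pointwise.*

*Proof.* It suffices to consider a unitary $u\in M_\varphi$. The unitary $c=u\otimes e_{11}+1\otimes e_{22}$ lies in the centralizer of $\varphi\otimes\varphi_1$, and $c(1\otimes e_{12})c^*=u\otimes e_{12}$. By (T) and (N),
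$$\chi(1)\,\kappa_\varphi(u)\otimes e_{12}=\kappa_{\varphi\otimes\varphi_1}\big(c(1\otimes e_{12})c^*\big)=c\,\big(1\otimes\chi(1)e_{12}\big)\,c^*=\chi(1)\,u\otimes e_{12}.$$
Since $\chi(1)\ne0$, the claim follows. ∎

**Proposition 4.4.** *The function $\chi$ is a character. If $\sigma_t^\varphi(x)=\lambda^{it}x$ for all $t$, then $\kappa_\varphi(x)=\chi(\lambda)x$.*

*Proof.* For such an $x$, the element $x\otimes e_{12}$ lies in the centralizer of $\varphi\otimes\varphi_{1/\lambda}$. Lemma 4.3 and (T) give $\chi(1/\lambda)\kappa_\varphi(x)=x$. The case $\varphi=\varphi_\lambda$, $x=e_{12}$ shows that $\chi(1/\lambda)\chi(\lambda)=1$. This proves the second claim.

Applying it to $e_{12}\otimes e_{12}$ for the state $\varphi_\lambda\otimes\varphi_\mu$ gives $\chi(\lambda\mu)=\chi(\lambda)\chi(\mu)$. Positive maps preserve adjoints, so applying it to $e_{21}=e_{12}^*$ gives $\chi(1/\lambda)=\overline{\chi(\lambda)}$. Hence $|\chi(\lambda)|=1$. ∎

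### 4.3 The finite-dimensional case

**Theorem 4.5.** *The map $\chi\mapsto R_\chi$ is a bijection from characters to reversals on $\mathsf W_{\rm fin}$. The reversal $R_\chi$ is involutive if and only if $\chi=1$.*

*Proof.* Let $R$ be a reversal, with natural family $\kappa$ and character $\chi$. A finite-dimensional algebra is spanned by matrix units $e_{ij}$ for an eigenbasis of $\rho_\varphi$ in each simple summand. If the eigenvalues are $\rho_i$, then Proposition 4.4 gives $\kappa_\varphi(e_{ij})=\chi(\rho_i/\rho_j)e_{ij}$. So $\kappa_\varphi=\sigma_\chi^\varphi$. Now (4.1) reads
$$R(T)^\sharp=\sigma_\chi^\psi\,T\,(\sigma_\chi^\varphi)^{-1},\tag{4.3}$$
and taking Petz duals gives $R=R_\chi$.

Conversely, the automorphisms $\sigma_\chi^\varphi$ preserve $\varphi$ and satisfy (N). They satisfy (T) because $\chi(\rho\otimes\rho')=\chi(\rho)\otimes\chi(\rho')$. Hence $R_\chi$ inherits (R1)–(R3) from $\sharp$.

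For the remaining claims, let $T_\lambda$ be the measurement on $(M_2(\mathbb C),\varphi_\lambda)$ with effects $\frac12(1\pm(e_{12}+e_{21}))$. By (4.3), the $(1,2)$ entry of $R_\chi(T_\lambda)^\sharp(e_1)$ is $\chi(\lambda)/2$. So $R_\chi$ determines $\chi$. Moreover,
$$R_\chi(R_\chi(T))=(\sigma_\chi^\psi)^2\,T\,(\sigma_\chi^\varphi)^{-2}.$$
Testing on $T_\lambda$ shows that (R4) forces $\chi(\lambda)^2=1$ for all $\lambda$. Then $\chi(\lambda)=\chi(\sqrt\lambda)^2=1$. Finally, $\chi=1$ gives the Petz dual, which is involutive. ∎

This proves Theorem 2.3(2) and the finite-dimensional part of Theorem 2.3(4), which is the question of [15].

**Remark 4.6.** Axiom (R2) cannot be dropped. Let $\tau_\varphi=\mathrm{Ad}(2P-1)$, where $P$ is the spectral projection for the largest eigenvalue of $\rho_\varphi$. Then $T\mapsto\tau_\varphi T^\sharp\tau_\psi$ satisfies (R1), (R3) and (R4). It differs from $\sharp$ on $T_\lambda$ whenever $\lambda\ne1$.

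## 5 Retrodiction for von Neumann algebras

Throughout this section, $\kappa$ is a natural family on $\mathsf W$ with character $\chi$.

Lemma 4.3 shows that $\kappa_{\varphi_1}=\mathrm{id}$. By (T), the map $\kappa_\varphi\otimes\mathrm{id}_{M_2(\mathbb C)}$ equals $\kappa_{\varphi\otimes\varphi_1}$ and is therefore positive. Thus $\kappa_\varphi$ is unital and 2-positive, so it has norm $1$ and satisfies $\kappa_\varphi(x)^*\kappa_\varphi(x)\le\kappa_\varphi(x^*x)$. Consequently
$$Kx\xi=\kappa_\varphi(x)\xi$$
defines a contraction $K$ on $H$. By (N) applied to the modular automorphisms, $K$ commutes with every $\Delta^{it}$.

### 5.1 A noncommutative hidden Markov model

In Blackwell's example [3], the hidden states $z_n$ are independent uniform signs and the observations are $y_n=z_{n-1}z_n$. For every $n$ we have $z_0=y_1\cdots y_nz_n$, and the first $n$ observations are independent of $(z_n,y_{n+1},y_{n+2},\dots)$. Yet all the observations together do not determine $z_0$.

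We build the same structure with unitaries of $M$ as observations. Axiom (T) then lets us compute $\kappa$ on the initial hidden state by splitting off one observation at a time.

**Proposition 5.1.** *Let $u_1,u_2,\dots$ be unitaries in $(M,\varphi)$ with $\sum_i\|u_i\xi-\xi u_i\|^2<\infty$. Then*
$$\sum_i\Big(1-\big|\varphi\big(\kappa_\varphi(u_i)u_i^*\big)\big|\Big)<\infty .$$

*Proof.* *The observations.* For $n\ge0$, let $(A_n,\omega_n)=\bigotimes_{i>n}(M,\varphi)$ be the infinite tensor product. It acts on $\bigotimes_{i>n}(H,\xi)$, with product vector $\Omega_n$, and $\omega_n$ is faithful and normal [20, Chapter XIV].

The unitary $V_i\colon\eta\mapsto u_i\eta u_i^*$ implements $\mathrm{Ad}\,u_i$ on $M$. The number
$$\langle\xi,V_i\xi\rangle=\langle u_i^*\xi,\Delta^{1/2}u_i^*\xi\rangle$$
is nonnegative, so
$$2\big(1-\langle\xi,V_i\xi\rangle\big)=\|V_i\xi-\xi\|^2=\|u_i\xi-\xi u_i\|^2 .$$
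This is summable. Hence the operators $V_{n+1}\otimes\dots\otimes V_m\otimes1$ and their adjoints converge strongly as $m\to\infty$, as one checks on product vectors that equal $\xi$ in all but finitely many places. The limit is a unitary that implements an automorphism $\beta_n$ of $A_n$, acting as $\mathrm{Ad}\,u_i$ on the $i$th factor.

*The hidden states.* Let $N_n=A_n\rtimes_{\beta_n}\mathbb Z$ be the crossed product [20, Chapter X]. It is generated by $A_n$ and a unitary $Z_n$ implementing $\beta_n$. It has a faithful normal conditional expectation $E_n$ onto $A_n$ that annihilates the nonzero powers of $Z_n$. These properties determine it up to isomorphism, by uniqueness of the GNS representation of the faithful normal state $\psi_n=\omega_nE_n$.

For $m>n$, the algebra $M^{\otimes(m-n)}\otimes N_m$ has the same properties, with the unitary $u_{n+1}\otimes\dots\otimes u_m\otimes Z_m$ and the expectation $\mathrm{id}\otimes E_m$. We therefore have an isomorphism in $\mathsf W$
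$$(N_n,\psi_n)\cong(M,\varphi)^{\otimes(m-n)}\otimes(N_m,\psi_m),\qquad Z_n\mapsto u_{n+1}\otimes\dots\otimes u_m\otimes Z_m,\tag{5.1}$$
which is the identity on $A_n$.

*The recursion.* The dual action of $z\in\mathbb T$ fixes $A_n$ and sends $Z_n$ to $zZ_n$. It preserves $\psi_n$, and its fixed-point algebra is $A_n$. By (N), it multiplies $\kappa_{\psi_n}(Z_n)$ by $z$ as well. Hence
$$\kappa_{\psi_n}(Z_n)=w_nZ_n\qquad\text{with }w_n\in A_n,\quad\|w_n\|\le1 .$$
Injectivity of $\kappa_{\psi_0}$ gives $w_0\ne0$. Put $v_i=\kappa_\varphi(u_i)u_i^*$. Applying (N) and (T) to (5.1) yields
$$w_n=v_{n+1}\otimes\dots\otimes v_m\otimes w_m\qquad(m>n).\tag{5.2}$$

The vector $w_0\Omega_0$ is nonzero, and it is the limit of its projections onto the subspaces $H^{\otimes n}\otimes\Omega_n$. By (5.2), these projections are
$$\omega_n(w_n)\;v_1\xi\otimes\dots\otimes v_n\xi\otimes\Omega_n .$$
So $\omega_n(w_n)\ne0$ for some $n$. For this $n$ and all $m>n$, equation (5.2) gives
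$$0<|\omega_n(w_n)|\le\prod_{i=n+1}^m|\varphi(v_i)| .$$
All factors are at most $1$, so $\sum_i(1-|\varphi(v_i)|)<\infty$. ∎

### 5.2 Natural families are modular

**Lemma 5.2.** *For each object $(M,\varphi)$ there is a constant $C$ such that*
$$\|(K-1)x\xi\|\le C\,\|(\Delta^{1/2}-1)x\xi\|\qquad\text{for all }x\in M.$$

*Proof.* For self-adjoint $h\in M$, put
$$a(h)=\operatorname{Re}\langle h\xi,(1-K)h\xi\rangle,\qquad D(h)=\|h\xi-\xi h\|^2 .$$
We first show that $a\le C_0D$ for some constant $C_0$.

Let $u=e^{i\delta h}$. Left and right multiplication by $h$ are commuting self-adjoint operators, so their joint spectral calculus gives
$$\|u\xi-\xi u\|^2\le\delta^2D(h).$$
Expanding in $\delta$ and using $\varphi\kappa_\varphi=\varphi$ gives
$$\varphi\big(\kappa_\varphi(u)u^*\big)=1-\delta^2\big(\varphi(h^2)-\varphi(\kappa_\varphi(h)h)\big)+O(\delta^3).$$
Therefore, for fixed $h$,
$$1-\big|\varphi(\kappa_\varphi(u)u^*)\big|=\delta^2a(h)+O(\delta^3).\tag{5.3}$$

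Suppose that no $C_0$ exists, and choose $h_k$ with $a(h_k)>2^kD(h_k)$ for $k\ge1$. Put $\delta_k^2=1/(m_k\,a(h_k))$. Here $m_k$ is an integer so large that, for $u=e^{i\delta_kh_k}$, the left side of (5.3) is at least $1/(2m_k)$.

Form a sequence of unitaries in which $e^{i\delta_kh_k}$ occurs $m_k$ times. This block contributes at most $D(h_k)/a(h_k)<2^{-k}$ to the sum in the hypothesis of Proposition 5.1. It contributes at least $1/2$ to the sum in the conclusion. This is a contradiction, so $C_0$ exists.

Since $K$ is a contraction,
$$\|(1-K)h\xi\|^2\le2a(h)\le2C_0D(h).$$
For general $x$, the identity $J(x\xi-\xi x)=\xi x^*-x^*\xi$ shows that the real and imaginary parts $h$ of $x$ satisfy
$$D(h)^{1/2}\le\|x\xi-\xi x\|=\|(\Delta^{1/2}-1)x\xi\|.$$
The claim follows with $C=2\sqrt{2C_0}$. ∎

**Corollary 5.3.** *For each object $(M,\varphi)$ and each $\lambda>0$, there is a constant $C_\lambda$ such that*
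$$\|(K-\chi(\lambda))\eta\|\le C_\lambda\,\|(\Delta^{1/2}-\lambda^{1/2})\eta\|\qquad\text{for all }\eta\in\operatorname{dom}\Delta^{1/2}.$$

*Proof.* Apply Lemma 5.2 to the state $\varphi\otimes\varphi_{1/\lambda}$ and the element $x\otimes e_{12}$. On the second tensor factor, $K$ acts on the resulting vector by $\chi(\lambda)^{-1}$ and $\Delta^{1/2}$ acts by $\lambda^{-1/2}$. This gives the inequality for $\eta=x\xi$. Such vectors form a core for $\Delta^{1/2}$. ∎

**Theorem 5.4.** *For every natural family $\kappa$ on $\mathsf W$, there is $t\in\mathbb R$ such that $\kappa_\varphi=\sigma_t^\varphi$ for all objects $(M,\varphi)$.*

*Proof.* We first show that $\chi$ is continuous. Given $\lambda_n\to1$, take $M=\prod_{n\ge1}M_2(\mathbb C)$ with the state $\sum_n2^{-n}\varphi_{\lambda_n}$. The matrix unit $e_{12}$ of the $n$th factor is a modular eigenoperator with eigenvalue $\lambda_n$. Proposition 4.4 and Lemma 5.2 give
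$$|\chi(\lambda_n)-1|\le C\,|\lambda_n^{1/2}-1|\longrightarrow0 .$$
So $\chi$ is a continuous character, and $\chi(\lambda)=\lambda^{it}$ for some $t\in\mathbb R$.

Now let $(M,\varphi)$ be arbitrary, and let $P$ be the spectral measure of $\Delta$ on $(0,\infty)$. The bounded operator $W=K-\Delta^{it}$ commutes with $P$. For a bounded interval $U$ around $\lambda$, Corollary 5.3 gives
$$\|WP(U)\|\le\sup_{\mu\in U}\Big(C_\lambda\,|\mu^{1/2}-\lambda^{1/2}|+|\mu^{it}-\lambda^{it}|\Big).$$
Given $\varepsilon>0$, every $\lambda$ thus has a neighbourhood $U$ with $\|WP(U)\|\le\varepsilon$.

Partition $(0,\infty)$ into countably many Borel sets, each contained in such a neighbourhood. The operator $W$ is block diagonal for the corresponding decomposition of $H$, so $\|W\|\le\varepsilon$. Hence $W=0$, that is, $\kappa_\varphi(x)\xi=\sigma_t^\varphi(x)\xi$ for all $x$. Since $\xi$ is separating, $\kappa_\varphi=\sigma^\varphi_t$. ∎

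### 5.3 The classification of reversals

*Proof of Theorem 2.3(3) and (4).* Let $R$ be a reversal on $\mathsf W$. Proposition 4.2 and Theorem 5.4 give $t\in\mathbb R$ with
$$R(T)^\sharp=\sigma_t^\psi\,T\,\sigma_{-t}^\varphi\qquad\text{for all }T\colon(M,\varphi)\to(N,\psi).$$
Taking Petz duals yields $R=R_t$. Conversely, each $R_t$ is a reversal, since modular automorphisms are compatible with isomorphisms and tensor products.

The restriction of $R_t$ to $\mathsf W_{\rm fin}$ is $R_\chi$ with $\chi(\lambda)=\lambda^{it}$. By Theorem 4.5, the parameter $t$ is unique, and (R4) forces $t=0$. Finally, $R_0=\sharp$ is involutive. ∎

**Remark 5.5.** All constructions above preserve separability of the predual, so the same classification holds for that subcategory of $\mathsf W$. Theorem 2.3 also shows that a reversal $R_\chi$ on $\mathsf W_{\rm fin}$ extends to $\mathsf W$ exactly when $\chi$ is continuous.
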